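\documentclass{lmcs}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\usepackage{stmaryrd}
\usepackage{mathpartir}

\newcommand{\ptt}{\textnormal{PTT}}
\newcommand{\hptt}{\textnormal{hPTT}}
\newcommand{\ett}{\textnormal{ETT}}
\newcommand{\uipax}{\textnormal{UIP}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\spl}{\mathsf{split}}
\newcommand{\pair}{\mathsf{pair}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\snd}{\mathsf{snd}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\funext}{\mathsf{funext}}
\newcommand{\uip}{\mathsf{uip}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\q}{\mathsf{q}}
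\newcommand{\rr}{\mathsf{r}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\type}{\ \mathrm{type}}

\begin{document}

\title[Conservativity by gluing]{Conservativity by gluing in dependent type theories with computation axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Spadetto proved that, on judgements generated by atomic h-sets, extensional type theory is conservative over a type theory whose computation rules are all replaced by propositional equalities. Moreover, every extensional term of such a type is the image of a term of the weaker theory. We give a short proof of both assertions. We glue the extensional syntax to presheaves on the homotopy category of the weaker syntax, and show that every type has a generic element in the resulting model. The argument needs no canonical equivalences, no quotient of types or contexts, and no heterogeneous equality.
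\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A dependent type theory has two equalities. The judgemental one is used silently, while the propositional one is a type, whose terms have to be exhibited and transported along. Theories differ widely in how much they entrust to the first. In \emph{extensional} type theory every propositional equality is judgemental. In \emph{propositional} type theory, also called weak or axiomatic, not even the computation rules are: an equation such as $\ev(\lambda x.b,a)\equiv b(a)$ is replaced by an axiom inhabiting the corresponding identity type.

The stronger of two such theories is \emph{conservative} over the weaker one if it inhabits no new type of the weaker one. Hofmann \cite{Hof96} proved that extensional type theory is conservative over intensional type theory with function extensionality and uniqueness of identity proofs ($\uipax$). Spadetto \cite[Section 6.4]{Spa25} proved a version for propositional type theory. It concerns the \emph{h-elementary} types, which are built from atomic h-sets by identity types, dependent products and dependent sums. Writing $|\cdot|$ for the translation into the extensional theory, it says that for an h-elementary type $T$ in an h-elementary context, every extensional term $t:|T|$ is judgementally equal to $|\tilde t|$ for some term $\tilde t:T$ of the propositional theory.

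\medskip

\noindent\textbf{In this paper} we give a short proof of Spadetto's theorem, which appears below as Theorem~\ref{thm:main}. The obstacle is well known. If $a$ and $a'$ are propositionally equal, then $B(a)$ and $B(a')$ are one type in the extensional theory and two types in the propositional theory. If one compares the two types inside the propositional theory, one has to prove that the comparisons are coherent and compatible with every constructor.

We never compare them. We interpret the extensional theory in a presheaf model, where it is sound for standard reasons and where $B(a)$ and $B(a')$ are the same family of sets. We then show that the set assigned to a type is in bijection with the set of its terms modulo propositional equality. The bijection is given by restricting a single \emph{generic element}, and this element is constructed once for each type former. The only theorem we import is the initiality of syntax.

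The proofs of Hofmann \cite{Hof96}, of Spadetto \cite{Spa25} and of Kapulkin and Li \cite{KL25} define a class of canonical equivalences between contexts, prove that parallel ones are homotopic, collapse them, and verify that the quotient is a model. Bocquet \cite{Boc20} recasts this method in terms of congruences, for theories with universes. A second line of work translates derivations using a heterogeneous equality. It is due to Oury \cite{Our05} and to Winterhalter, Sozeau and Tabareau \cite{WST19}, and Boulier and Winterhalter \cite{BW19} carry it over to propositional theories. Those translations are effective and cover universes, which we do not treat.

The tools we use are not new. Conservativity proofs by gluing along a nerve go back to Lafont \cite{Laf88}. Our model is an instance of gluing for dependent types, as developed by Kaposi, Huber and Sattler \cite{KHS19} and by Coquand \cite{Coq19}. Generic elements play the role of the reflection and reification maps in normalisation by evaluation \cite{AHS95,CDS98}, and Kov\'acs \cite{Kov22} uses presheaves and a logical relation in a similar way for the conservativity of two-level type theory. The closest idea we know of is due to Bocquet, Kaposi and Sattler \cite{BKS21}. They point out that Hofmann's theorem can be obtained by induction relative to the functor from the renamings of the intensional theory to the extensional syntax, and that working in presheaves avoids the construction of the quotient model. What we add is the use of the homotopy category as the base of the gluing, and the construction of generic elements over it in the absence of any computation rule.

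\medskip

\noindent\textbf{Structure of the paper.} Section~\ref{sec:recap} fixes the semantics. Section~\ref{sec:homotopy} derives a few elementary facts in the propositional theory and defines its homotopy category. Section~\ref{sec:model} describes the glued model. Section~\ref{sec:generic} constructs the generic elements and deduces the theorem. The rules of the theories are listed in Section~\ref{sec:rules}.

\subsection{Preliminary conventions and terminology}\label{sec:conventions}

We fix a propositional type theory $\ptt$, with identity types, dependent sums, dependent products with function extensionality, and a set of closed atomic types and atomic terms. A type is an \emph{h-proposition} if two variables of that type are provably equal, and an \emph{h-set} if its identity types are h-propositions. The letter $O$ ranges over the atomic types that $\ptt$ proves to be h-sets, and we fix one such proof for each $O$.

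The theory $\hptt$ is the propositional type theory generated by the types $O$, their atomic terms, and a term former $\uip_O$ standing for the fixed proof. Its contexts and types are called \emph{h-elementary}. Unfolding $\uip_O$ turns a derivation of $\hptt$ into one of $\ptt$. The theory $\ett$ is the extensional type theory generated by the types $O$ and their atomic terms. Its dependent products satisfy $\eta$, as they do in the models of \cite{Spa25}.

These are the theories compared in \cite{Spa25}, where $\uip_O$ is left implicit. It has to be there, since a proof that $O$ is an h-set is one of the terms $\tilde t$ that the theorem produces and then translates. Atomic terms of non-atomic types are treated in Remark~\ref{rem:constants}.

We write $\Id(a,a')$ for identity types and keep the sign $=$ for equality in a model. In a syntactic model, $=$ is therefore judgemental equality.

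\section{Recap on categories with families}\label{sec:recap}

We use categories with families \cite{Dyb96,Hof97}. They are the categories with attributes of \cite{Spa25} with the terms made explicit.

\begin{defi}
A \textbf{category with families} is a category of contexts and substitutions with a terminal object, together with:
\begin{itemize}
\item sets $\Ty(\Gamma)$ of types and $\Tm(\Gamma,A)$ of terms, on which substitutions $\sigma:\Delta\to\Gamma$ act functorially by $A\mapsto A[\sigma]$ and $a\mapsto a[\sigma]$;
\item for each $A\in\Ty(\Gamma)$, a context $\Gamma.A$, a substitution $\p:\Gamma.A\to\Gamma$ and a term $\q\in\Tm(\Gamma.A,A[\p])$, such that $\theta\mapsto(\p\theta,\q[\theta])$ is a bijection from the substitutions $\Delta\to\Gamma.A$ to the pairs of a substitution $\sigma:\Delta\to\Gamma$ and a term $a\in\Tm(\Delta,A[\sigma])$.
\end{itemize}
\end{defi}

We write $(\sigma,a)$ for the substitution corresponding to such a pair. We abbreviate $((\sigma,a),b)$ to $(\sigma,a,b)$, and put $\sigma^+=(\sigma\p,\q):\Delta.A[\sigma]\to\Gamma.A$. We use named variables when they are easier to read.

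A \emph{model} of $\hptt$ or of $\ett$ is a category with families with one operation for each type former and term former of the theory. The operations must commute with substitution and satisfy the judgemental equalities of the theory. A \emph{morphism} of models preserves all the structure strictly. Models may be large. Every model has substitutions
\[
\rr=(\id,\q,\refl(\q)):\Gamma.A\to\Gamma.A.A[\p].\Id(\q[\p],\q),
\qquad
\pair=(\p\p,\langle\q[\p],\q\rangle):\Gamma.A.B\to\Gamma.\Sigma(A,B).
\]

Let $\bS$ and $\bE$ be the syntactic models of $\hptt$ and $\ett$, made of the derivable contexts, substitutions, types and terms modulo judgemental equality. We use the standard correctness theorem for the interpretation of syntax \cite{Str91,Hof97}. For syntax presented with explicit substitutions, it is the existence of initial models of generalised algebraic theories \cite{Car86}.

\begin{thm}[Soundness]\label{thm:initial}
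There is exactly one morphism from $\bS$ to any model of $\hptt$, and exactly one morphism from $\bE$ to any model of $\ett$.
\end{thm}

In a model of $\ett$ the substitutions $\rr$ and $\pair$ are invertible. Conversely, if $\pair$ is invertible, then substitution along its inverse provides the eliminator of sums. A model of $\ett$ is also a model of $\hptt$: define $\J$ by substitution along $\rr^{-1}$, and take $\refl$ for each of the term formers called \emph{witnesses} in Section~\ref{sec:rules}. Theorem~\ref{thm:initial} thus gives the \textbf{canonical interpretation}
\[ |\cdot|:\bS\to\bE. \]

\section{Homotopies in Propositional Type Theory}\label{sec:homotopy}

Everything in this section takes place in $\bS$. For $a,a'\in\Tm(\Delta,A)$ we write $a\sim a'$ if $\Id(a,a')$ has a term. By equality reflection, $a\sim a'$ implies $|a|=|a'|$.

\subsection{Propositional equality}

The next two lemmas are familiar from intensional type theory. We prove them to make sure that no computation rule is used.

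\begin{lem}\label{lem:basic}
Let $A$ and $C$ be types over $\Delta$, and let $B(x)$ be a type over $\Delta,x:A$.
\begin{enumerate}
\item\label{it:cong} The relation $\sim$ is an equivalence relation, stable under substitution. For a term $c(x):C$ over $\Delta,x:A$, if $a\sim a'$ then $c(a)\sim c(a')$.
\item\label{it:tr} For $\alpha:\Id(a,a')$ and $b:B(a)$ there is a term $\tr(\alpha,b):B(a')$, stable under substitution, with $\tr(\refl,b)\sim b$.
\item\label{it:based} Let $\alpha:\Id(a,a')$. For a term $c(y,e):C$ over $\Delta,y:A,e:\Id(a,y)$ we have $c(a,\refl)\sim c(a',\alpha)$. In particular $\langle a,b\rangle\sim\langle a',\tr(\alpha,b)\rangle$.
\item\label{it:proj} For $z:\Sigma(A,B)$ there are terms $\fst\,z:A$ and $\snd\,z:B(\fst\,z)$ with $z\sim\langle\fst\,z,\snd\,z\rangle$. Over $\Delta,x:A,y:B(x)$ there is $\alpha:\Id(x,\fst\langle x,y\rangle)$ with $\snd\langle x,y\rangle\sim\tr(\alpha,y)$.
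\item\label{it:fun} The map $f\mapsto\ev(f[\p],\q)$ induces a bijection $\Tm(\Delta,\Pi(A,B))/{\sim}\to\Tm(\Delta.A,B)/{\sim}$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{it:cong}) and (\ref{it:tr}). Symmetry and congruence follow by $\J$, with motives $\Id(y,x)$ and $\Id(c(x),c(y))$. Put $\tr(\alpha,b)=\ev(\J_{\lambda z.z}(a,a',\alpha),b)$, with motive $B(x)\to B(y)$. Transport in the family $\Id(a,-)$ gives transitivity. The computation axioms then give $\tr(\refl,b)\sim\ev(\lambda z.z,b)\sim b$.

(\ref{it:based}) By $\J$ we have $\langle x,\refl\rangle\sim\langle y,e\rangle$ in $\Sigma_{y':A}\Id(x,y')$. Hence
\[ c(a,\refl)\sim\spl_c\langle a,\refl\rangle\sim\spl_c\langle a',\alpha\rangle\sim c(a',\alpha). \]
For the last claim take $c(y,e)=\langle y,\tr(e,b)\rangle$ and use (\ref{it:tr}).

(\ref{it:proj}) Define $\fst$ by $\spl$ from the term $x$. The inverse of its computation axiom is $\alpha$. Define $\snd$ by $\spl$ from the term $\tr(\alpha,y)$. Then
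\[ \langle x,y\rangle\sim\langle\fst\langle x,y\rangle,\tr(\alpha,y)\rangle\sim\langle\fst\langle x,y\rangle,\snd\langle x,y\rangle\rangle, \]
and one more use of $\spl$ gives $z\sim\langle\fst\,z,\snd\,z\rangle$.

(\ref{it:fun}) The map is well defined by (\ref{it:cong}), injective by $\funext$, and surjective by the computation axiom for products.
\end{proof}

\begin{lem}\label{lem:sets}
Every type of $\bS$ is an h-set.
\end{lem}

\begin{proof}
We use Hedberg's argument in the form of \cite[Theorem 7.2.2]{HoTT}. Suppose that $R(x,y)$ is an h-proposition over $x,y:A$, with terms $\ell(x):R(x,x)$ and $j(x,y,r):\Id(x,y)$ for $r:R(x,y)$. We claim that $A$ is an h-set. Put $n(x,y,e)=j(x,y,\tr(e,\ell(x)))$, so that $n(x,y,e)\sim n(x,y,e')$ for $e,e':\Id(x,y)$. Write $\alpha\bullet\beta$ for the concatenation $\tr(\beta,\alpha)$. As $\refl^{-1}\bullet\refl\sim\refl^{-1}\sim\refl$, we get $\alpha^{-1}\bullet\alpha\sim\refl$ by $\J$. By $\J$ again, $e\sim n(x,x,\refl)^{-1}\bullet n(x,y,e)$. Hence $e\sim e'$, which proves the claim.

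We now argue by induction on the type. An atomic type is an h-set by $\uip_O$. An identity type is an h-proposition by the inductive hypothesis, so we may take $R$ to be that type itself.

For $\Pi(A,B)$ take $R(f,f')=\Pi_{x:A}\Id(\ev(f,x),\ev(f',x))$. It is an h-proposition by Lemma~\ref{lem:basic}(\ref{it:fun}), since $B$ is an h-set. It is reflexive, and it implies identity by $\funext$.

For $\Sigma(A,B)$ take $R(z,z')=\Sigma_{e:\Id(\fst\,z,\,\fst\,z')}\Id(\tr(e,\snd\,z),\snd\,z')$. It is reflexive by Lemma~\ref{lem:basic}(\ref{it:tr}). It implies identity because, given a term of it with first projection $e$,
\[ z\sim\langle\fst\,z,\snd\,z\rangle\sim\langle\fst\,z',\tr(e,\snd\,z)\rangle\sim\langle\fst\,z',\snd\,z'\rangle\sim z'. \]
Finally, two terms of $R(z,z')$ are, up to $\sim$, pairs $\langle\alpha,\beta\rangle$ and $\langle\alpha',\beta'\rangle$. As $A$ is an h-set, $\alpha\sim\alpha'$, so $\langle\alpha,\beta\rangle\sim\langle\alpha',\beta''\rangle$ for some $\beta''$ by Lemma~\ref{lem:basic}(\ref{it:based}). As $B$ is an h-set, $\beta''\sim\beta'$. So $R$ is an h-proposition.
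\end{proof}

\subsection{The homotopy category}

For $d\in\Tm(\Delta,D)$, let $\Delta^d$ be the context $\Delta,y:D,e:\Id(d,y)$, and let $\pi:\Delta^d\to\Delta$ be the projection. Every $\alpha:\Id(d,d')$ gives a section $k_\alpha=(\id,d',\alpha)$ of $\pi$.

\begin{defi}
A substitution $m:\Delta^d\to\Gamma$ and a term $\alpha:\Id(d,d')$ form an \textbf{elementary homotopy} from $mk_\refl$ to $mk_\alpha$. We write $\approx$ for the equivalence relation on the substitutions $\Delta\to\Gamma$ generated by elementary homotopies.
\end{defi}

Since $\theta(mk_\alpha)=(\theta m)k_\alpha$ and $(mk_\alpha)\tau=(m\tau^{++})k_{\alpha[\tau]}$, the relation $\approx$ is compatible with composition. The \textbf{homotopy category} $\bH$ has the contexts of $\bS$ as objects and the $\approx$-classes of substitutions as arrows. We denote a class by any of its members.

\begin{lem}\label{lem:H}\hfill
\begin{enumerate}
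\item\label{it:respect} If $\sigma\approx\sigma'$, then $|\sigma|=|\sigma'|$, and $c[\sigma]\sim c[\sigma']$ for every term $c$ of atomic type.
\item\label{it:last} If $a\sim a'$ in $\Tm(\Delta,A[\sigma])$, then $(\sigma,a)\approx(\sigma,a')$.
\item\label{it:r} We have $k_\refl\pi\approx\id$. In particular, $\rr$ is invertible in $\bH$.
\item\label{it:pair} The substitution $\pair$ is invertible in $\bH$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{it:respect}) It suffices to consider an elementary homotopy $(m,\alpha)$. We have $|k_\refl|=|k_\alpha|$ by equality reflection and proof irrelevance. For the second claim apply Lemma~\ref{lem:basic}(\ref{it:based}) to $c[m]$.

(\ref{it:last}) Take $m=(\sigma\pi,y)$ on $\Delta^a$.

(\ref{it:r}) Over $\Delta^d$ the variable $e$ has type $\Id(d,y)$. Together with $m(\delta,y,e,y',e')=(\delta,y',e')$, it forms an elementary homotopy from $k_\refl\pi$ to $\id$. The substitution $\rr$ is $k_\refl$ for $\Delta=\Gamma.A$ and $d=\q$.

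(\ref{it:pair}) Let $\theta(\gamma,z)=(\gamma,\fst\,z,\snd\,z)$. Then $\pair\,\theta\approx\id$ by Lemma~\ref{lem:basic}(\ref{it:proj}) and (\ref{it:last}) above. For the other composite, take $\alpha$ from Lemma~\ref{lem:basic}(\ref{it:proj}) and $m(\gamma,x,y,x',e)=(\gamma,x',\tr(e,y))$. Using (\ref{it:last}) at both ends,
\[ \id\approx(\gamma,x,\tr(\refl,y))\approx(\gamma,\fst\langle x,y\rangle,\tr(\alpha,y))\approx\theta\,\pair. \qedhere \]
\end{proof}

\section{A model of Extensional Type Theory}\label{sec:model}

By Lemma~\ref{lem:H}(\ref{it:respect}), the canonical interpretation is a functor $\bH\to\bE$. We now glue along it. The resulting model $\bG$ is the usual presheaf model over $\bH$, except that everything in it has an underlying piece of $\ett$ syntax, which we also denote by bars. Throughout the section $\tau:\Delta'\to\Delta$ is an arrow of $\bH$, and restriction along $\tau$ is written $-\cdot\tau$.

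\subsection{Contexts, types and terms}

\begin{itemize}
\item A \emph{context} $X$ consists of a context $|X|$ of $\bE$, a presheaf $X$ on $\bH$, and a substitution $|\rho|:|\Delta|\to|X|$ for every $\rho\in X(\Delta)$, such that $|\rho\cdot\tau|=|\rho|\,|\tau|$.
\item A \emph{substitution} $F:X\to Y$ consists of $|F|:|X|\to|Y|$ and a natural transformation $F$, such that $|F(\rho)|=|F|\,|\rho|$.
\item A \emph{type} $A$ over $X$ consists of a type $|A|$ over $|X|$, sets $A(\rho)$ with functorial restriction maps $A(\rho)\to A(\rho\cdot\tau)$, and a term $|u|$ of $|A|[|\rho|]$ for every $u\in A(\rho)$, such that $|u\cdot\tau|=|u|[|\tau|]$.
\item A \emph{term} $a$ of $A$ consists of a term $|a|$ of $|A|$ and elements $a(\rho)\in A(\rho)$, such that $a(\rho)\cdot\tau=a(\rho\cdot\tau)$ and $|a(\rho)|=|a|[|\rho|]$.
\end{itemize}
Substitution acts on the underlying syntax as in $\bE$, and on the rest by $A[F](\rho)=A(F(\rho))$ and $a[F](\rho)=a(F(\rho))$. This is strictly functorial. The terminal context is the empty context with the terminal presheaf. The context $X.A$ lies over $|X|.|A|$, and its elements are the pairs $(\rho,u)$ with $u\in A(\rho)$, where $|(\rho,u)|=(|\rho|,|u|)$. With the two projections as $\p$ and $\q$, it has the required universal property componentwise. So $\bG$ is a category with families.

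\subsection{Type formers}

On the underlying syntax, each type former and term former acts as in $\bE$. We describe the remaining data at an element $\rho\in X(\Delta)$.

\medskip

\noindent\textbf{Atomic types.} Put $O(\rho)=\Tm_\bS(\Delta,O)/{\sim}$, with $[a]\cdot\tau=[a[\tau]]$ and $|[a]|=|a|$. This is well defined by Lemma~\ref{lem:H}(\ref{it:respect}) and equality reflection. For an atomic term $c$ put $c(\rho)=[c]$.

\medskip

\noindent\textbf{Identity types.} Let $\Id(a,b)(\rho)$ be $\{*\}$ if $a(\rho)=b(\rho)$, and empty otherwise. Put $|*|=\refl$. This is well typed, because $a(\rho)=b(\rho)$ implies $|a|[|\rho|]=|b|[|\rho|]$. Put $\refl(a)(\rho)=*$. A term of $\Id(a,b)$ gives $|a|=|b|$ by reflection in $\bE$, and gives $a(\rho)=b(\rho)$ for all $\rho$. So $a=b$, and the term is $\refl(a)$ in both components.

\medskip

\noindent\textbf{Dependent sums.} Let $\Sigma(A,B)(\rho)$ be the set of pairs $(u,u')$ with $u\in A(\rho)$ and $u'\in B(\rho,u)$. Restriction is componentwise, and $|(u,u')|=\langle|u|,|u'|\rangle$. Put $\langle a,b\rangle(\rho)=(a(\rho),b(\rho))$. Then $\pair$ is invertible in both components, hence in $\bG$.

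\medskip

\noindent\textbf{Dependent products.} An element $\varphi$ of $\Pi(A,B)(\rho)$ consists of a term $|\varphi|$ of $\Pi(|A|,|B|)[|\rho|]$ and of elements $\varphi(\tau,u)\in B(\rho\cdot\tau,u)$, for all $\tau$ and all $u\in A(\rho\cdot\tau)$, such that
\begin{equation}\label{eq:product}
\varphi(\tau,u)\cdot\tau'=\varphi(\tau\tau',u\cdot\tau'),
\qquad
|\varphi(\tau,u)|=\ev(|\varphi|[|\tau|],|u|).
\end{equation}
Restriction is given by $|\varphi\cdot\tau|=|\varphi|[|\tau|]$ and $(\varphi\cdot\tau)(\tau',u)=\varphi(\tau\tau',u)$. Put
\[
|(\lambda b)(\rho)|=(\lambda|b|)[|\rho|],\qquad
(\lambda b)(\rho)(\tau,u)=b(\rho\cdot\tau,u),\qquad
\ev(f,a)(\rho)=f(\rho)(\id,a(\rho)).
\]
The element $(\lambda b)(\rho)$ satisfies \eqref{eq:product} by naturality of $b$ and by $\beta$ in $\bE$. The rules $\beta$ and $\eta$ hold on the underlying syntax, and on elements they read
\[
\ev(\lambda b,a)(\rho)=b(\rho,a(\rho)),\qquad
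(\lambda\,\ev(f[\p],\q))(\rho)(\tau,u)=f(\rho\cdot\tau)(\id,u)=f(\rho)(\tau,u).
\]

\medskip

Each clause depends on $\rho$ only through the values of its inputs at restrictions of $\rho$, and through their underlying syntax substituted along $|\rho|$. As $F(\rho\cdot\tau)=F(\rho)\cdot\tau$ and $|F(\rho)|=|F|\,|\rho|$, all the operations commute strictly with substitution. We have obtained:

\begin{prop}\label{prop:G}
The category with families $\bG$ is a model of $\ett$, and passing to the underlying syntax is a morphism $\bG\to\bE$.
\end{prop}

By Theorem~\ref{thm:initial} there is a morphism $\sem{\cdot}:\bE\to\bG$, and its composite with $\bG\to\bE$ is the identity. For a context, substitution, type or term $x$ of $\bS$, we abbreviate $\sem{|x|}$ to $\sem{x}$. Note that $a\sim a'$ implies $\sem a=\sem{a'}$.

\section{Generic elements}\label{sec:generic}

We compare $\bS$ with its interpretation in $\bG$ by induction on the syntax of $\hptt$. The induction takes the form of a model $\bC$ of $\hptt$ lying over $\bS$. In this section contexts, substitutions, types and terms are those of $\bS$ unless we say otherwise.

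\subsection{The category with families of generic elements}

\begin{defi}\label{def:generic}
A \textbf{generic element} of a context $\Gamma$ is an element $g\in\sem\Gamma(\Gamma)$ with $|g|=\id$. Given $g$, a \textbf{generic element} of a type $A$ over $\Gamma$ is an element $v\in\sem A(g\cdot\p)$, where $\p:\Gamma.A\to\Gamma$, such that $|v|=\q$ and, for every $\sigma:\Delta\to\Gamma$, the map
\begin{equation}\label{eq:bij}
\Tm(\Delta,A[\sigma])/{\sim}\;\longrightarrow\;\sem A(g\cdot\sigma),\qquad a\longmapsto v\cdot(\sigma,a)
\end{equation}
is a bijection.
\end{defi}

The map \eqref{eq:bij} is well defined by Lemma~\ref{lem:H}(\ref{it:last}), and $|v\cdot(\sigma,a)|=|a|$. The contexts of $\bC$ are the pairs $(\Gamma,g)$ and its types are the pairs $(A,v)$. Its substitutions and terms are those of $\bS$ that satisfy the following condition.

\begin{defi}
A substitution $\theta:\Theta\to\Gamma$ is \textbf{tracked} from $(\Theta,h)$ to $(\Gamma,g)$ if $\sem\theta(h)=g\cdot\theta$. A term $a$ of $A$ is \textbf{tracked} in $(A,v)$ if $\sem a(g)=v\cdot(\id,a)$.
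\end{defi}

A term propositionally equal to a tracked term is tracked, since neither side of the equation changes. By naturality, a tracked term satisfies
\begin{equation}\label{eq:tracked}
\sem a(g\cdot\sigma)=v\cdot(\sigma,a[\sigma])\qquad\text{for every }\sigma:\Delta\to\Gamma.
\end{equation}

\begin{prop}\label{prop:cwf}
With $(A,v)[\theta]=(A[\theta],v\cdot\theta^+)$ and $(\Gamma,g).(A,v)=(\Gamma.A,(g\cdot\p,v))$, these data form a category with families $\bC$. Forgetting the generic elements preserves its structure.
\end{prop}

\begin{proof}
Identities are tracked, and composites of tracked substitutions are tracked by naturality. The empty context with its unique element is terminal.

Let $\theta$ be tracked from $(\Theta,h)$ to $(\Gamma,g)$. Then $\sem{A[\theta]}(h\cdot\sigma)=\sem A(g\cdot\theta\sigma)$, and the map \eqref{eq:bij} for $v\cdot\theta^+$ at $\sigma$ is the map for $v$ at $\theta\sigma$. Also $|v\cdot\theta^+|=\q$. So $v\cdot\theta^+$ is generic, and it depends functorially on $\theta$. If $a$ is tracked, then so is $a[\theta]$, by \eqref{eq:tracked} with $\sigma=\theta$.

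The element $(g\cdot\p,v)$ lies over $(\p,\q)=\id$. A substitution $(\theta,a)$ into the extended context is tracked when
\[ (\sem\theta(h),\sem a(h))=(g\cdot\theta,\;v\cdot(\theta,a)), \]
that is, exactly when $\theta$ and $a$ are tracked. This is the universal property of the extension. Applied to the identity, it shows that $\p$ and $\q$ are tracked.
\end{proof}

Being tracked is a property, so all equations between terms of $\bC$ are inherited from $\bS$. To make $\bC$ a model of $\hptt$, two tasks remain. We must give each type former a generic element, stably under substitution, and we must show that each term former preserves tracking. The next lemma takes care of both $\J$ and $\spl$.

\begin{lem}\label{lem:cancel}
Let $k:(\Theta,h)\to(\Gamma,g)$ be tracked and invertible in $\bH$. Let $(C,u)$ be a type of $\bC$ over $(\Gamma,g)$ and let $t\in\Tm(\Gamma,C)$. If $t[k]$ is propositionally equal to a tracked term of $(C,u)[k]$, then $t$ is tracked.
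\end{lem}

\begin{proof}
The term $t[k]$ is tracked, so
\[ \sem t(g)\cdot k=\sem t(\sem k(h))=\sem{t[k]}(h)=u\cdot(k,t[k])=(u\cdot(\id,t))\cdot k. \]
Restriction along an invertible arrow is injective.
\end{proof}

\subsection{Atomic types and identity types}

For an atomic type take $v=[\q]$. Then \eqref{eq:bij} is the identity map, $v\cdot\theta^+=[\q]$, and the atomic terms are tracked by definition.

Let $a$ and $b$ be tracked terms of $(A,v)$, and let $\sigma:\Delta\to\Gamma$. By \eqref{eq:tracked} and the injectivity of \eqref{eq:bij},
\[
\sem{\Id(a,b)}(g\cdot\sigma)\neq\emptyset
\iff v\cdot(\sigma,a[\sigma])=v\cdot(\sigma,b[\sigma])
\iff a[\sigma]\sim b[\sigma].
\]
Thus $\sem{\Id(a,b)}(g\cdot\sigma)$ is inhabited exactly when $\Tm(\Delta,\Id(a,b)[\sigma])/{\sim}$ is. Both sets have at most one element, the second by Lemma~\ref{lem:sets}. For $\sigma=\p:\Gamma.\Id(a,b)\to\Gamma$ the second set contains the class of $\q$. So $*\in\sem{\Id(a,b)}(g\cdot\p)$, and $|*|=\q$ by proof irrelevance. Hence $*$ is a generic element of $\Id(a,b)$. It is the only one, so it is stable under substitution.

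Every term of this type is tracked, since the required equation is between elements of a set with at most one element. This covers $\refl$ and all the witnesses of $\hptt$. In particular $\rr$ is tracked. If $c$ is tracked, then so is $\J_c$, by Lemma~\ref{lem:cancel}: indeed $\J_c[\rr]\sim c$, and $\rr$ is invertible in $\bH$.

\subsection{Dependent sum types}

Here and in the next subsection, $(A,v)$ is a type of $\bC$ over $(\Gamma,g)$, and $(B,w)$ is a type of $\bC$ over $(\Gamma.A,g_A)$, where $g_A=(g\cdot\p,v)$.

We look for $s\in\sem{\Sigma(A,B)}(g\cdot\p)$ such that, for all $\sigma$, $a$ and $b$,
\begin{equation}\label{eq:sum}
s\cdot(\sigma,\langle a,b\rangle)=\bigl(v\cdot(\sigma,a),\;w\cdot(\sigma,a,b)\bigr).
\end{equation}
The instance $(\sigma,a,b)=\id_{\Gamma.A.B}$ reads $s\cdot\pair=(v\cdot\p,w)$, and every other instance is a restriction of it. As $\pair$ is invertible in $\bH$, there is exactly one solution $s$. It satisfies $|s|[|\pair|]=\q[|\pair|]$, so $|s|=\q$. For tracked $\theta$, the element $s\cdot\theta^+$ solves \eqref{eq:sum} for the substituted types, so $s$ is stable under substitution.

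We check that $z\mapsto s\cdot(\sigma,z)$ is a bijection on $\sim$-classes. Given $(u,u')\in\sem{\Sigma(A,B)}(g\cdot\sigma)$, write first $u=v\cdot(\sigma,a)$ and then $u'=w\cdot(\sigma,a,b)$. By \eqref{eq:sum}, $(u,u')$ is the image of $\langle a,b\rangle$. Now let $z$ and $z'$ have the same image. By Lemma~\ref{lem:basic}(\ref{it:proj}) we may assume that $z=\langle a,b\rangle$ and $z'=\langle a',b'\rangle$. The first components of \eqref{eq:sum} give $a\sim a'$. By Lemma~\ref{lem:basic}(\ref{it:based}) we may then replace $z$ with a pair $\langle a',b''\rangle$. The second components give $b''\sim b'$, so $z\sim z'$. Hence $s$ is generic.

If $a$ and $b$ are tracked, then \eqref{eq:sum} with $\sigma=\id$ says that $\langle a,b\rangle$ is tracked. In particular $\pair$ is tracked. If $c$ is tracked, then so is $\spl_c$, by Lemma~\ref{lem:cancel}, since $\spl_c[\pair]\sim c$.

\subsection{Dependent product types}

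An element of a product in $\bG$ is a natural family indexed by pairs $(\tau,u)$. We first show that there is a universal such pair.

\begin{lem}\label{lem:universal}
Let $\sigma:\Delta\to\Gamma$. For every $\tau:\Theta\to\Delta$ in $\bH$ and every $u\in\sem A(g\cdot\sigma\tau)$, there is exactly one $\kappa:\Theta\to\Delta.A[\sigma]$ in $\bH$ with $\p\kappa=\tau$ and $v\cdot\sigma^+\kappa=u$.
\end{lem}

\begin{proof}
For existence, write $u=v\cdot(\sigma\tau,a)$ and take $\kappa=(\tau,a)$. For uniqueness we must show that
\[
\tau\approx\tau'\ \text{ and }\ v\cdot(\sigma\tau,a)=u=v\cdot(\sigma\tau',a')
\quad\text{imply}\quad(\tau,a)\approx(\tau',a').
\]
If $\tau$ and $\tau'$ are the same substitution, then $a\sim a'$, and Lemma~\ref{lem:H}(\ref{it:last}) applies. In general they are joined by a zigzag of elementary homotopies. At each intermediate substitution, $u$ is the image of some term under \eqref{eq:bij}. So we may assume that $\tau=mk_\refl$ and $\tau'=mk_\alpha$ for some $m:\Theta^d\to\Delta$.

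By Lemma~\ref{lem:H}(\ref{it:r}) we have $m\approx\tau\pi$. Hence $u\cdot\pi\in\sem A(g\cdot\sigma m)$, and $u\cdot\pi=v\cdot(\sigma m,b)$ for some term $b$ over $\Theta^d$. Restricting along the sections $k_\refl$ and $k_\alpha$ of $\pi$ gives
\[ v\cdot(\sigma\tau,b[k_\refl])=u=v\cdot(\sigma\tau',b[k_\alpha]). \]
Therefore $a\sim b[k_\refl]$ and $a'\sim b[k_\alpha]$, and $(\tau,a)\approx(m,b)k_\refl\approx(m,b)k_\alpha\approx(\tau',a')$.
\end{proof}

Consider evaluation at the universal pair:
\[
\Phi_\sigma:\sem{\Pi(A,B)}(g\cdot\sigma)\to\sem B(g_A\cdot\sigma^+),\qquad
\Phi_\sigma(\varphi)=\varphi(\p,v\cdot\sigma^+).
\]
This map is a bijection. Indeed, by \eqref{eq:product} and $\eta$, we recover $\varphi$ from $z=\Phi_\sigma(\varphi)$ as
\begin{equation}\label{eq:recover}
|\varphi|=\lambda|z|,\qquad\varphi(\tau,u)=z\cdot\kappa,
\end{equation}
where $\kappa$ is given by Lemma~\ref{lem:universal}. Conversely, for any $z$ these formulas define a $\varphi$ that satisfies \eqref{eq:product}. The first condition holds by uniqueness of $\kappa$, and the second by $\beta$, since $|\kappa|=(|\tau|,|u|)$. The pair $(\p,v\cdot\sigma^+)$ has $\kappa=\id$, so $\Phi_\sigma(\varphi)=z$.

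We look for $s\in\sem{\Pi(A,B)}(g\cdot\p)$ such that, for all $\sigma$ and $f$,
\begin{equation}\label{eq:pi}
\Phi_\sigma(s\cdot(\sigma,f))=w\cdot\bigl(\sigma^+,\ev(f[\p],\q)\bigr).
\end{equation}
The instance $(\sigma,f)=\id_{\Gamma.\Pi(A,B)}$ has exactly one solution $s$, because $\Phi_\p$ is a bijection. Every other instance is the restriction of this one along $(\sigma,f)^+$, because \eqref{eq:product} gives $\Phi_{\sigma\tau}(\varphi\cdot\tau)=\Phi_\sigma(\varphi)\cdot\tau^+$. By \eqref{eq:recover} and $\eta$ we have $|s|=\lambda\,\ev(\q[\p],\q)=\q$. For tracked $\theta$, the element $s\cdot\theta^+$ solves \eqref{eq:pi} for the substituted types, so $s$ is stable under substitution.

By \eqref{eq:pi}, the map $f\mapsto s\cdot(\sigma,f)$ is the composite
\[
\Tm(\Delta,\Pi(A,B)[\sigma])/{\sim}\;\to\;\Tm(\Delta.A[\sigma],B[\sigma^+])/{\sim}\;\to\;\sem B(g_A\cdot\sigma^+)\;\to\;\sem{\Pi(A,B)}(g\cdot\sigma)
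\]
of three bijections: the one of Lemma~\ref{lem:basic}(\ref{it:fun}), the map \eqref{eq:bij} for $w$, and $\Phi_\sigma^{-1}$. Hence $s$ is generic.

If $f$ and $a$ are tracked, then so is $\ev(f,a)$, because \eqref{eq:recover} and \eqref{eq:pi} give
\[
\sem{\ev(f,a)}(g)=(s\cdot(\id,f))\bigl(\id,v\cdot(\id,a)\bigr)=\Phi_\id(s\cdot(\id,f))\cdot(\id,a)=w\cdot(\id,a,\ev(f,a)).
\]
If $b$ is tracked, then so is $\lambda b$, because $b\sim\ev((\lambda b)[\p],\q)$ gives
\[
\Phi_\id(\sem{\lambda b}(g))=\sem b(g_A)=w\cdot(\id,b)=w\cdot\bigl(\id,\ev((\lambda b)[\p],\q)\bigr)=\Phi_\id(s\cdot(\id,\lambda b)).
\]

All the type formers and term formers have now been treated, and we have obtained:

\begin{prop}\label{prop:C}
The category with families $\bC$ is a model of $\hptt$, and forgetting the generic elements is a morphism $\bC\to\bS$.
\end{prop}

\subsection{Conservativity result}

By Theorem~\ref{thm:initial} there is a morphism $\bS\to\bC$, and its composite with $\bC\to\bS$ is the identity. So every h-elementary context $\Gamma$ has a generic element $g$, and every h-elementary type $T$ over $\Gamma$ has a generic element $v$ for which all the terms of $T$ are tracked.

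Let $t\in\Tm_\bE(|\Gamma|,|T|)$. Then $\sem t(g)\in\sem T(g)$. By \eqref{eq:bij} with $\sigma=\id$, there is $\tilde t\in\Tm_\bS(\Gamma,T)$ with $v\cdot(\id,\tilde t)=\sem t(g)$. Passing to the underlying syntax,
\[ |\tilde t|=|v\cdot(\id,\tilde t)|=|\sem t(g)|=t[|g|]=t. \]
If also $|a|=t$, then $v\cdot(\id,a)=\sem a(g)=\sem t(g)$, so $a\sim\tilde t$. This proves Spadetto's theorem, with a uniqueness clause.

\begin{thm}[Conservativity]\label{thm:main}
Let $\Gamma$ be an h-elementary context and let $T$ be an h-elementary type over $\Gamma$. If $\ett$ derives $|\Gamma|\vdash t:|T|$, then there is a term $\tilde t$ such that $\hptt$, and hence $\ptt$, derives $\Gamma\vdash\tilde t:T$, and $\ett$ derives $|\Gamma|\vdash|\tilde t|\equiv t$. Any two such terms of $\hptt$ are propositionally equal.
\end{thm}

\begin{rem}\label{rem:constants}
The theorem still holds if we add to $\hptt$ atomic terms of arbitrary closed types, each type being formed from atomic terms declared earlier, and add their translations to $\ett$. The given derivations, together with those of the types of these atomic terms, mention finitely many of them. Turn them into variables at the front of $\Gamma$, apply the theorem, and substitute them back.
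\end{rem}

The theory $\ptt+\uipax$ has a witness $\uip_A$ for every type $A$, so all its atomic types are h-sets. The proof above treats all witnesses alike, and so applies unchanged when these are added to $\hptt$. With Remark~\ref{rem:constants}, this gives the other main statement of \cite{Spa25}.

\begin{cor}
Extensional type theory is conservative over $\ptt+\uipax$ with the same atomic types and terms.
\end{cor}

\section{Inference rules for dependent type theories}\label{sec:rules}

All the theories have the usual structural rules. The rules below hold over an arbitrary context, which we omit. In them $A$ is a type and $B(x)$ is a type over $x:A$.

\medskip

\noindent\textbf{Rules common to all the theories.}
\begin{mathpar}
\inferrule{a,a':A}{\Id(a,a')\type}\and
\inferrule{ }{\Pi(A,B)\type}\and
\inferrule{ }{\Sigma(A,B)\type}\and
\inferrule{a:A}{\refl(a):\Id(a,a)}\\
\inferrule{x:A\vdash b:B(x)}{\lambda x.b:\Pi(A,B)}\and
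\inferrule{f:\Pi(A,B)\\a:A}{\ev(f,a):B(a)}\and
\inferrule{a:A\\b:B(a)}{\langle a,b\rangle:\Sigma(A,B)}\\
\inferrule{z:\Sigma(A,B)\vdash C(z)\type\\x:A,y:B(x)\vdash c(x,y):C(\langle x,y\rangle)}{z:\Sigma(A,B)\vdash\spl_c(z):C(z)}
\end{mathpar}

\noindent\textbf{Propositional theories.} These also have the rule
\begin{mathpar}
\inferrule{x,y:A,\,e:\Id(x,y)\vdash C(x,y,e)\type\\x:A\vdash c(x):C(x,x,\refl(x))}{x,y:A,\,e:\Id(x,y)\vdash\J_c(x,y,e):C(x,y,e)}
\end{mathpar}
and the following term formers, which we call \textbf{witnesses}. Each of them produces a term of an identity type.
\begin{itemize}
\item The three computation axioms, of types
\[
\Id\bigl(\J_c(x,x,\refl(x)),c(x)\bigr),\qquad
\Id\bigl(\spl_c\langle x,y\rangle,c(x,y)\bigr),\qquad
\Id\bigl(\ev(\lambda x.b,a),b(a)\bigr).
\]
\item A term $\funext(h):\Id(f,f')$ for $h:\Pi_{x:A}\Id(\ev(f,x),\ev(f',x))$.
\item Two terms stating that $\funext$ is, propositionally, a left and a right inverse of the canonical map in the opposite direction.
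\item In $\hptt$, a term $\uip_O(e,e'):\Id(e,e')$ for $a,a':O$ and $e,e':\Id(a,a')$.
\end{itemize}

\noindent\textbf{The extensional theory.} To the common rules, $\ett$ adds equality reflection and proof irrelevance: from $e:\Id(a,a')$ it infers $a\equiv a'$ and $e\equiv\refl(a)$. It also has the judgemental equalities
\[
\ev(\lambda x.b,a)\equiv b(a),\qquad
\lambda x.\ev(f,x)\equiv f,\qquad
\spl_c\langle a,b\rangle\equiv c(a,b).
\]

\section{Conclusion}\label{sec:conclusion}

The proof consists of two interpretations of syntax. The first, of $\ett$ in $\bG$, is a standard gluing and absorbs all uses of equality reflection and conversion. The second, of $\hptt$ in $\bC$, reads elements of $\bG$ back as terms. The hypothesis that the atomic types are h-sets enters the second interpretation at one point only, namely the injectivity of \eqref{eq:bij} for identity types. The two axioms saying that $\funext$ is an inverse are never used in a derivation. Moreover, $\bC$ inherits its term equations from $\bS$, so the argument is unchanged if the computation axioms are made judgemental. It therefore also proves Hofmann's theorem for identity types, products and sums.

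We have not treated universes or inductive types such as the natural numbers, which lie outside Theorem~\ref{thm:main}. If the natural numbers were interpreted like an atomic type, it is not clear that they could be eliminated into arbitrary types of $\bG$. It would be interesting to know whether a variant of the model covers them with an equally short proof.

\end{document}
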